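\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\w}{\wedge}
\newcommand{\noi}{\noindent}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Pf}{\noi\emph{Proof.}\;\;}
\newcommand{\sq}{\;$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noi\texttt{#1}}

\begin{document}
\sloppy

\title{Projective rigidity and deformation of Legendrian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Legendrian variety, projective deformation, Fubini theorem, Yukawa coupling}
\subjclass[2020]{53A20, 14N05, 53D10}

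\begin{abstract}
We study when a Legendrian submanifold of $\PP^{2n+1}$, $n\geq3$, is determined by the conformal class of its cubic differential. We prove an analogue of Fubini's rigidity theorem, and represent the deformable submanifolds with immersive Gauss map by pairs of symmetric matrices. The main result is global: a smooth, nonlinear, projective Legendrian variety of dimension at least four is determined by the conformal class of its cubic differential on any open subset if, and only if, it is not a quadric fibration over a curve. A Legendrian threefold with a three parameter family of deformations is associated to the Kummer quartic of each curve of genus two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}
A symplectic form $\varpi$ on $V=\C^{2n+2}$ defines a contact structure on $\PP^{2n+1}=\PP(V)$. An $n$-dimensional submanifold is \emph{Legendrian} when its affine tangent spaces are Lagrangian. The second fundamental form of such a submanifold is a cubic differential $\Phi$, defined up to scale. The periods of the holomorphic 3-form in a complete family of Calabi--Yau threefolds give an example, and $\Phi$ is then the Yukawa coupling, \cite{BG}.

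Smooth projective Legendrian varieties are plentiful. Besides the homogeneous subadjoint varieties, there are Bryant's curves of every genus, \cite{Br}, the surfaces of Landsberg and Manivel, \cite{LM}, and Buczy\'nski's hyperplane reductions in every dimension, \cite{Bu}.

This paper is concerned with the following question. \emph{Which Legendrian submanifolds can be deformed without changing the conformal class of $\Phi$?} The model is the classical theory of projective hypersurfaces, which has two parts. Fubini showed that a nondegenerate hypersurface of dimension at least three is rigid at order three, see \cite{JM}. Cartan determined the generality of the deformable surfaces, \cite{Ca}. The Legendrian problem was introduced by Wang, \cite{Wa}. He showed that every Legendrian surface with nondegenerate cubic has deformations depending on five functions of one variable, and he asked for a Legendrian analogue of Kummer surfaces. For $n\geq3$, the earlier rigidity theorems that we know of concern the homogeneous models, \cite{HY}, \cite{Hw}.

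\medskip
\textbf{Main results.} Let $n\geq3$. Write $\Phi_a=\Phi(a,\cdot,\cdot)$ for the quadrics of the second fundamental form. Call $\Phi$ \emph{nondegenerate} if some $\Phi_a$ is invertible, and let the \emph{type} of $\Phi$ be the least rank of $\Phi_a$, $a\ne0$.

1. If $\Phi$ is nondegenerate of type at least three at one point, the submanifold is rigid, Theorem \ref{fubini}. The bound is sharp. A general cubic in $n\geq5$ variables satisfies the hypothesis.

2. Any two Legendrian immersions with the same $\Phi$ and immersive Gauss map belong to a one parameter family. The family is obtained from symmetric $(n+1)\times(n+1)$ matrices $f,g$ with
\[ dg\w df=0,\qquad \det f=0, \]
and the deformations of a given immersion form a vector space, Theorem \ref{weier}.

3. For a nondegenerate irreducible cubic of type two, this space has dimension at most one when $n\geq4$, and at most four when $n=3$, Theorem \ref{count}. Both bounds are attained. The deformable submanifolds with a smooth cubic of type two depend on $(n+1)^2$ functions of one variable, Theorem \ref{general}.

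4. Let $X$ be a smooth, nonlinear, projective Legendrian variety of dimension $n\geq4$. Then some open subset of $X$ admits a nontrivial deformation if, and only if, $X$ is a quadric fibration over a curve, Theorem \ref{global}. Nothing is assumed about the cubic, and the deformation need not be algebraic.

5. The quantum Hitchin system in genus two defines a Legendrian threefold over the complement of a Kummer quartic and its sixteen tropes. It has a three parameter family of deformations, Section \ref{sec63}.

\medskip
The use of closed Lie algebra valued 1-forms in deformation problems is standard, see \cite{Pe}. The equation $dg\w df=0$ is the equation for Christoffel pairs of isothermic submanifolds in the Lagrangian Grassmannian, \cite{BDPP}, and belongs to the theory of curved flats, \cite{FP}, \cite{TW}. Its relation to Legendrian submanifolds appears to be new. The linear algebra of Section \ref{sec3} is related to the negative weight deformations of the apolar algebra of a cubic, for which see \cite{Sz}. We leave open the analogue of result 4 for $n=3$.

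Section \ref{sec2} attaches a quintic differential to a deformation and derives its structure equation. Section \ref{sec3} analyzes the quintic at a point. Section \ref{sec4} treats the deformable submanifolds, and Section \ref{sec5} the projective varieties. Section \ref{sec6} contains the examples. Everything is holomorphic, manifolds are connected, and $n\geq3$.

\section{Legendrian submanifold}\label{sec2}
In this section we show that a deformation is determined by a quintic differential $\Theta$, and that $\Theta$ satisfies a linear system of equations.

\subsection{Cubic differential}
We represent a Legendrian immersion by a local lift $x:M\to V-\{0\}$ with $\varpi(x,dx)=0$. Let $T$ be the tangent space of $M$. In local coordinates, $x_a$, $x_{ab},\ldots$ denote the derivatives of $x$, as multilinear functions of $a,b,\ldots\in T$. The affine tangent space is $\hat T=\langle x,x_a\rangle$. The cubic differential is
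\[ \Phi(a,b,c)=\varpi(x_{ab},x_c)=\varpi(x,x_{abc}). \]
It is multiplied by $h^2$ when $x$ is multiplied by $h$. We regard $\Phi_a$ as a map $T\to T^*$, and put
\[ I=\ker\,(S^2T\to T^*,\ ab\mapsto\Phi_ab). \]
The quadrics annihilating $I$ are exactly the $\Phi_a$.

The derivative of the Gauss map is $a\mapsto\Phi_a$. We call $\Phi$ \emph{concise} if this map is injective, or equivalently if $x,x_a,x_{ab}$ span $x^\perp$. A nondegenerate cubic is concise. A smooth cubic is nondegenerate, as its gradient map is finite. We assume in this section that $\Phi$ is concise.

Near any point one can choose a symplectic basis so that
\begin{equation}\label{special}
x=(1,\ u,\ F_u,\ 2F-u\cdot F_u),\qquad u\in\C^n,
\end{equation}
for a function $F(u)$. We call $u$ \emph{special coordinates}, and use them to identify $T$ with $\C^n$ and to differentiate tensors. Then
\[ \Phi=\partial^3F,\qquad x_{ab}=(0,\,0,\,\Phi_ab,\,-u\cdot\Phi_ab). \]
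In particular $\partial\Phi$ is symmetric, and all the derivatives of $x$ of order at least two lie in a fixed isotropic subspace.

\begin{definition}
A \emph{(second order) deformation} of $x$ is a Legendrian immersion $x'$ of $M$ whose cubic is a nowhere zero multiple of $\Phi$. It is \emph{trivial} if it is congruent to $x$ under $\mathrm{Sp}(V)$. The immersion $x$ is \emph{rigid} if all of its deformations are trivial.
\end{definition}

We always scale the lift $x'$ so that the two cubics are equal.

\subsection{Quintic differential}
For multi-indices $\alpha,\beta$, set
\[ \Omega_{\alpha,\beta}=\varpi(\partial^\alpha x',\partial^\beta x')-\varpi(\partial^\alpha x,\partial^\beta x). \]
Suppose these functions vanish for $|\alpha|+|\beta|<k$. Differentiation gives $\Omega_{\alpha,\beta}=(-1)^{|\alpha|}\Omega_{0,\alpha+\beta}$ in order $k$. If $k$ is even, skew-symmetry forces this to vanish. Hence $\Omega$ vanishes through order four, and its fifth order part is a quintic differential $\Theta=\Theta(x,x')$, with components $\Omega_{0,\alpha}$. It scales like $\Phi$, and
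\begin{equation}\label{additive}
\Theta(x,x'')=\Theta(x,x')+\Theta(x',x'').
\end{equation}

\begin{definition}
A quintic $\Theta$ is \emph{admissible} if there is a linear form $\varphi$ on $I$ such that
\begin{equation}\label{adm}
q\,\lrcorner\,\Theta=\varphi(q)\,\Phi\qquad\mbox{for all } q\in I.
\end{equation}
\end{definition}

\begin{lemma}\label{quintic}
\textnormal{a)} $\Theta(x,x')$ is admissible. In special coordinates for $x$, one has $x'_q=\varphi(q)x'$ for $q\in I$, and $N=\langle x',x'_{ab}\rangle$ is Lagrangian.

\textnormal{b)} $\Theta(x,x')=0$ if, and only if, $x'$ is trivial.
\end{lemma}
\Pf a) Since $\Omega$ vanishes through order four, $N$ is isotropic. It has dimension $n+1$ by conciseness. For $q\in I$, the vector $x'_q$ is orthogonal to $x',x'_a,x'_{ab}$, so it is a multiple $\varphi(q)x'$. Pairing with $x'_{abc}$ gives \eqref{adm}.

b) If $\Theta=0$, then $\Omega$ vanishes through order six. The derivatives of $(x,x')$ of order at most three then span an isotropic subspace of $(V\oplus V,-\varpi\oplus\varpi)$ which surjects onto both factors. It is the graph of a map $A:M\to\mathrm{Sp}(V)$, and $dA$ kills $x^\perp$. Thus $A^{-1}dA=\kappa\,x\otimes x$ for a 1-form $\kappa$, where we identify $\mathfrak{sp}(V)$ with $S^2V$. The Maurer--Cartan equation gives $\kappa\w dx\equiv0$ mod $x$. Hence $\kappa=0$. The converse is clear.\sq

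\subsection{Structure equation}
Let $\Theta$ be admissible, and extend $\varphi$ to a quadratic form $Q\in S^2T^*$. There is a unique $S^2T$-valued 1-form $a\mapsto S_a$ such that
\begin{equation}\label{defS}
\Theta(a,b,c,b',c')=S_a(\Phi_bc,\Phi_{b'}c')+Q(b,c)\Phi(a,b',c')+Q(b',c')\Phi(a,b,c).
\end{equation}
Write $a\cdot p=a\otimes p+p\otimes a$. Another choice of $Q$ changes $(S_a,Q)$ to $(S_a+a\cdot p,\ Q-\Phi_p)$ for some $p\in T$. We call this a change of \emph{gauge}. The symmetry of $\Theta$ gives
\begin{equation}\label{E0}
S_a\Phi_bc+Q(b,c)\,a=S_b\Phi_ac+Q(a,c)\,b.
\end{equation}

\begin{proposition}
In special coordinates, the quintic of a deformation satisfies
\begin{equation}\label{E1}
dS(a,b)=b\cdot Ra-a\cdot Rb
\end{equation}
for some field $R$ of endomorphisms of $T$.
\end{proposition}
\Pf Define $\xi:T^*\to N$ by $x'_{ab}=\xi(\Phi_ab)+Q(a,b)x'$. Let $x^*$ be a vector orthogonal to the $x'_a$ and to $\xi(T^*)$, with $\varpi(x',x^*)=1$. Comparison with \eqref{defS} shows that $S_a(\lambda,\mu)=\varpi(\xi\lambda,\partial_a\xi\mu)$. Since $\varpi(\partial_a\xi\lambda,x'_b)=-\varpi(\xi\lambda,x'_{ab})=0$, we have
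\[ \partial_a\xi\lambda=x'_{S_a\lambda}+\lambda(a)\,x^*+\lambda(Ra)\,x' \]
for some $R$. Substitute this in $dS(a,b)(\lambda,\mu)=\varpi(\partial_a\xi\lambda,\partial_b\xi\mu)-\varpi(\partial_b\xi\lambda,\partial_a\xi\mu)$.\sq

The right hand side of \eqref{E1} vanishes on a subspace of dimension at least two only if $R$ is a scalar on that subspace. The next lemma describes the characteristics of the system.

\begin{lemma}\label{char}
Let $T=H\oplus\C\nu$ with $\Phi|_H\neq0$. If $(S,Q)$ satisfies \eqref{E0} and $S_w=0$ for all $w\in H$, then $Q=0$, and $S_\nu\Phi_w=0$ for all $w\in H$. The same holds over a local ring, provided $\Phi|_H$ is nonzero modulo the maximal ideal.
\end{lemma}
\Pf Taking $a,b\in H$ gives $Q(H,T)=0$. Then $S_\nu\Phi_wc=Q(\nu,c)w$, which vanishes for $c\in H$. For $w,w',w''\in H$ it follows that $Q(\nu,\nu)\Phi(w,w',w'')=S_\nu(\Phi_w\nu,\Phi_{w'}w'')=0$.\sq

\section{Rigidity}\label{sec3}
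In this section we determine which nondegenerate cubics can have a nonzero admissible quintic. The argument takes place at a single point.

\subsection{Commuting endomorphisms}
Let $\Phi$ be concise and $\Theta$ admissible. Put
\[ N=(S^2T\oplus\C e)/\{\,q-\varphi(q)e\ :\ q\in I\,\}. \]
Then $N/\C e=T^*$, and $T$ is the annihilator of $e$ in $N^*$. Define symmetric maps $\beta_a:N\to N^*$ by
\[ \beta_a(e,e)=0,\qquad \beta_a(e,bc)=\Phi(a,b,c),\qquad \beta_a(bc,b'c')=\Theta(a,b,c,b',c'). \]
Thus $\beta_ae=a$. For a deformation, $N$ is the space in Lemma \ref{quintic}, with $e=x'$, $ab=x'_{ab}$, and $N^*=V/N$. The map $\beta_a$ is then $\xi\mapsto\partial_a\xi$ mod $N$.

\begin{lemma}\label{eta}
There are unique symmetric maps $\eta_a:N^*\to N$, linear in $a$, such that $\eta_ab=ab$ and $\eta_a\beta_b=\eta_b\beta_a$ for all $a,b\in T$. In the splitting $N=T^*\oplus\C e$ given by $Q$, the entries of $\beta$ and $\eta$ are polynomials in $\Phi,S,Q$.
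\end{lemma}
\Pf The first condition determines a symmetric $\eta_a$ up to $\kappa(a)\,e\otimes e$, with $\kappa\in T^*$. Make any choice. By the symmetry of $\Phi$ and $\Theta$, the endomorphism $\eta_a\beta_b-\eta_b\beta_a$ kills $e$ and has image in $\C e$. It is therefore $e\otimes\rho_{ab}$, with $\rho_{ab}\in T$.

The alternation of $\beta_c\eta_a\beta_b$ in $a,b,c$ is a skew form on $N$. Hence
\[ a\cdot\rho_{bc}+b\cdot\rho_{ca}+c\cdot\rho_{ab}=0. \]
By the exactness of the Koszul complex, $\rho_{ab}=\kappa(a)b-\kappa(b)a$ for a unique $\kappa$. Subtract $\kappa(a)\,e\otimes e$ from $\eta_a$.\sq

\begin{proposition}\label{algebra}
Let $\Phi$ be nondegenerate, and let $\Theta\ne0$ be admissible.

\textnormal{a)} If $\varphi=0$, then $\Phi$ has type one.

\textnormal{b)} If $\varphi\neq0$, then $\Phi$ has type two. Moreover the $\eta_a\beta_b$ span a commutative algebra $\A$ of dimension $n+1$, which has a unit $\zeta$ and a linear form $\tau$ with $\tau(zz')$ nondegenerate, such that
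\[ 1\in T=\ker\tau,\qquad T\,T=\A,\qquad \Phi(a,a,a)=\tau(\zeta a^3),\qquad \Theta(a,\ldots,a)=\tau(\zeta^2a^5). \]

\textnormal{c)} If $\varphi\ne0$ and $n\geq4$, every admissible quintic is a multiple of $\Theta$.
\end{proposition}

For $\A=\C^{n+1}$, part b) says that $\Phi$ is a sum of $n+1$ cubes.

\smallskip
\Pf a) Choose $l$ with $\Phi_l$ invertible, and define a commutative product on $T$ by $\Phi_l(a\circ b)=\Phi_ab$. Its identity is $l$, and the elements $ab-l(a\circ b)$ span $I$. Let $h(a,b)=\Theta(l,l,l,a,b)$. Since $I$ annihilates $\Theta$,
\[ h(a\circ b,c)=\Theta(l,l,a,b,c),\qquad h((a\circ b)\circ c,c')=\Theta(l,a,b,c,c'), \]
and one more product gives $\Theta$ itself. So the radical of $h$ is a proper ideal, and the quotient by it is associative. A character $\chi$ of the quotient gives a quadric $\chi^2$ annihilating $I$.

b) Since $\varphi\neq0$, the vectors $\eta_a\beta_be=ab$ span $N$. The endomorphisms $\eta_a\beta_b$ have finitely many joint eigenvalues, which are quadratic forms on $T$. Choose $l$ so that $\Phi_l$ is invertible and no nonzero joint eigenvalue vanishes at $l$.

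\step{Step 1.} $\beta_l$ is invertible.

Suppose $\beta_lk=0$ with $k\neq0$, and let $\alpha\in T^*$ be the class of $k$. Then $\alpha(l)=0$, and $\alpha\ne0$ because $\beta_le=l$. The kernel of $\eta_l$ meets $T$ trivially, and it contains every $\beta_ak$. Hence it is spanned by some $m$ with $m(e)=1$, and $\beta_ak=\alpha(a)m$.

The symmetry of $\eta_a\beta_bk$ gives $\eta_am=\alpha(a)k'$ for some $k'$. Here $k'\ne0$, since otherwise $m$ would kill all the $ab$. The transposed identity $\beta_l\eta_a=\beta_a\eta_l$ gives $\beta_lk'=0$. The same reasoning applied to $k'$ shows that its class is proportional to $\alpha$. As $\beta_le\neq0$, we get $k'=ck$. Then $c\,\alpha^2$ is a nonzero joint eigenvalue vanishing at $l$, a contradiction.

\step{Step 2.} The algebra.

The endomorphisms $e_a=\beta_l^{-1}\beta_a$, $\zeta=\eta_l\beta_l$, and $\zeta e_a=\eta_a\beta_l$ are self-adjoint for $\beta_l$. So $\zeta$ commutes with $e_a$. Since $\eta_a\beta_b=\zeta e_ae_b$, the map $\zeta$ is surjective, and the $e_a$ commute with each other. The commutative algebra $\A$ generated by $\zeta$ and the $e_a$ has the cyclic vector $e$, so $\A\cong N$. Put $\tau(z)=\beta_l(ze,e)$ and identify $a$ with $e_a$. The formulas follow.

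\step{Step 3.} The type.

A two dimensional ideal of $\A$ contains some $0\neq v\in T$, and then $\Phi_v$ has rank at most two. Suppose now that some $\Phi_v$ is a nonzero square $\chi^2$. The space $I$ is the preimage of $\C\zeta^{-1}$ under $S^2T\to\A$. So there is a linear form $\tilde\chi$ on $\A$ with $\tilde\chi(ab)=\chi(a)\chi(b)$ and $\tilde\chi(\zeta^{-1})=0$.

The form $\tau(ab)$ has rank $n-1\geq2$ on $T$. Thus $\tilde\chi$ is not a multiple of $\tau$, and we may scale so that $\chi(1)=1$. For $z\in\A$ and $c\in T$ we then have $\tilde\chi(zc)-\tilde\chi(z)\chi(c)=\tau(z)m(c)$, for some $m\in T^*$. Taking $z=ab$ shows that $\tau(ab)m(c)$ is symmetric, so $m=0$. Then $\tilde\chi$ is a character which kills a unit, a contradiction.

c) Write $a*b$ for the product in $\A$. Let $J=\ker(S^2T\to\A)=\ker\varphi$, and let $T_0$ be a complement to $l=1$ in $T$. For $a,b\in T_0$ with $\tau(a*b)=0$, put $q_{ab}=ab-l(a*b)\in J$. The $q_{aa}$ with $a$ isotropic span $J$, by a dimension count.

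Since $\dim T_0\geq3$, such an $a$ is orthogonal to some $b\in T_0$ independent of it. In $S^3T$ we have
\[ b\,q_{aa}-a\,q_{ab}=l\,q',\qquad q'=a(a*b)-b(a*a)\in J. \]
Contract this with another admissible quintic $\Theta'$. By conciseness, $\varphi'(q_{aa})b-\varphi'(q_{ab})a=\varphi'(q')l$. Hence $\varphi'$ vanishes on $J$, and $\varphi'=c\varphi$. By a) and b), $\Theta'=c\Theta$.\sq

\begin{lemma}\label{nilp}
In case \textnormal{b)}, either $\A=\C^j\times\C[\epsilon]/(\epsilon^k)$ with $k\leq3$, or there is $v\ne0$ such that $\Phi_vv=0$ and $\Phi_v$ has rank at most two.
\end{lemma}
\Pf It suffices to find a two dimensional ideal with zero square. If $\A$ has two nonreduced local factors, take their socles. In a factor $\C[\epsilon]/(\epsilon^k)$ with $k\geq4$, take $(\epsilon^{k-2})$. In a local factor of embedding dimension at least two, $\mathrm{Ann}(\mathfrak m^2)$ has dimension at least two modulo the socle. Squaring is a socle valued quadratic form on this quotient, and we take the preimage of an isotropic line.\sq

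\subsection{Fubini theorem}
\begin{theorem}\label{fubini}
A Legendrian immersion whose cubic is nondegenerate of type at least three at one point is rigid.
\end{theorem}
\Pf The hypothesis is open. Near the point, $\Theta=0$ by Proposition \ref{algebra}. Apply Lemma \ref{quintic} and analytic continuation.\sq

The quadrics of rank at most two have codimension $\binom{n-1}{2}$, and the map $\Phi\mapsto\Phi_a$ is surjective for each $a\neq0$. Since $\binom{n-1}{2}>n-1$ for $n\geq5$, a general cubic then satisfies the hypothesis.

By \cite{BG}, the Hodge filtration of a Kuranishi family of Calabi--Yau threefolds is $\langle x\rangle\subset\hat T\subset x^\perp$. This gives the following Torelli type statement.

\begin{corollary}
Suppose an isomorphism between the Kuranishi spaces of two Calabi--Yau threefolds matches the Yukawa couplings up to scale, and that these are nondegenerate of type at least three at one point. Then it lifts to a flat symplectic isomorphism of $H^3(\,\cdot\,,\C)$ which preserves the Hodge filtrations.
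\end{corollary}

\section{Deformable submanifolds}\label{sec4}
We now let the point vary. The maps $\eta_a$ turn out to form a closed 1-form, and this integrates the deformation problem.

\subsection{Representation formula}
Write $V=\C^{n+1}\oplus\C^{n+1}$, with $\varpi((y,z),(y',z'))=y^tz'-z^ty'$. Let $f,g$ be symmetric $(n+1)\times(n+1)$ matrices of functions on $M$, and let $r$ be a vector of functions, such that
\begin{equation}\label{fg}
dg\w df=0,\qquad fr=0,\qquad [r]:M\to\PP^n\ \mbox{is a local isomorphism}.
\end{equation}
The $\mathfrak{sp}(V)$-valued 1-form
\begin{equation}\label{etamatrix}
\eta=\begin{pmatrix}-dg\,f&dg\\-f\,dg\,f&f\,dg\end{pmatrix}
\end{equation}
is closed, and $\eta_a\eta_b=0$. So locally we can solve $A_s^{-1}dA_s=s\eta$ in $\mathrm{Sp}(V)$ for $s\in\C$, and $dZ=-f\,dg\,f$ with $Z$ symmetric. Set
\begin{equation}\label{pencil}
x^0=(r,Zr),\qquad x^s=s^{-1/2}A_s\,(r,0)\quad(s\neq0).
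\end{equation}

\begin{theorem}\label{weier}
\textnormal{a)} The $x^s$ are Legendrian immersions with the same cubic, and
\[ \Phi=r^t\,df\,dg\,df\,r,\qquad \Theta(x^0,x^s)=s\;r^t\,df\,dg\,df\,dg\,df\,r. \]

\textnormal{b)} If $x$ has a concise cubic and $x'$ is a deformation of $x$, then $x$ and $x'$ are locally congruent to $x^0$ and $x^1$ for some solution of \eqref{fg}.

\textnormal{c)} The map $x'\mapsto\Theta(x,x')$ identifies the congruence classes of deformations of such a germ $x$ with a vector space $\mathrm{Def}(x)$.
\end{theorem}
\Pf a) Use coordinates in which $r=(1,u)$. We have $\eta(r,0)=0$ and $\eta_a(r_b,0)=(\xi,f\xi)$, where $\xi=g_af_br$. Hence
\[ x^s_a=s^{-1/2}A_s(r_a,0),\quad x^s_{ab}=s^{1/2}A_s(\xi,f\xi),\quad x^0_a=(r_a,Zr_a),\quad x^0_{ab}=(0,f\xi). \]
The formulas follow.

b) Take special coordinates $u$ for $x$. Regard $\eta_a$ of Lemma \ref{eta} as the element $V\to V/N\to N$ of $\mathfrak{sp}(V)$. Then
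\[ \eta x'=0,\qquad dx'_b=\eta\,x'_b,\qquad \eta_a\eta_b=0. \]
Differentiating the first two equations shows that $d\eta$ kills $x'$ and $x'_b$. For a section $\xi$ of $N$ we have $d\eta\;\xi=\eta\w\beta\,\xi=0$. So $d\eta$ kills $x'^\perp$, and $d\eta=\kappa\,x'\otimes x'$ for a 2-form $\kappa$. One more derivative gives $\kappa\w dx'\equiv0$ mod $x'$. Since $n\geq3$, this forces $\kappa=0$. (It is this step that fails for surfaces.)

Solve $B^{-1}dB=-\eta$. The map $Bx'$ is affine in $u$, and spans a fixed Lagrangian subspace. Choose a Lagrangian complement which is also transverse to $BN$. Then $Bx'=(r,0)$, and $BN$ is the graph of a symmetric matrix $f$ with $fr=0$. The form $B\eta B^{-1}$ is closed and has values in $S^2(BN)$. It therefore has the shape \eqref{etamatrix}, with $dg\w df=0$.

We may take $A_1=B^{-1}$, and then $x'=x^1$. The higher derivatives of $x$, and those of $x^0$, lie in fixed isotropic subspaces. Thus $\Theta(x,x^0)=0$, and Lemma \ref{quintic} applies.

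c) The map is injective by \eqref{additive} and Lemma \ref{quintic}. Its image contains $0$, and by a) and b) it contains the line through any two of its points.\sq

\subsection{Number of deformations}
\begin{theorem}\label{count}
Let $\Phi$ be nondegenerate, irreducible, and of type two. Then $\dim\mathrm{Def}(x)\leq1$ for $n\geq4$, and $\dim\mathrm{Def}(x)\leq4$ for $n=3$.
\end{theorem}
\Pf \texttt{Case $n\geq4$.} We claim that, for an admissible $\Theta\neq0$ and $\alpha\in T^*$,
\begin{equation}\label{symbol}
(\alpha\w S)(a,b)=b\cdot Ra-a\cdot Rb\quad\mbox{implies}\quad\alpha=0.
\end{equation}
Otherwise let $H=\ker\alpha$. Then $R$ is a scalar on $H$, and $S|_H$ can be removed by a change of gauge. As $\Phi$ is irreducible, Lemma \ref{char} applies. So $Q=0$, and every $v$ in the image of $S_\nu$ has $\Phi_v\in\C\alpha^2$. The type is two, so $S=0$. This contradicts $\Theta\ne0$.

By Proposition \ref{algebra}, two nonzero elements of $\mathrm{Def}(x)$ differ by a meromorphic factor $h$. By \eqref{E1} and \eqref{symbol}, $dh=0$.

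\step{Case $n=3$.} The net of conics $I$ has no base point, since no $\Phi_a$ is a square. It is thus a complete intersection, and it generates the annihilator of $\Phi$.

Moreover, no pencil in $I$ has a common kernel $\alpha\neq0$. Suppose there were one, and let $H=\ker\alpha$. Then $\Phi(H,H,\cdot)$ would have rank one, and its annihilator would be a plane $H'\neq H$, by irreducibility. A vector $v\in H\cap H'$ would have $\Phi_v\in\C\alpha^2$.

Choose a frame $q_1,q_2,q_3$ of $I$ with $q_1$ invertible. Let $P_i=q_i(\partial)$ in special coordinates, and $\varphi_i=\varphi(q_i)$. The commutator $[P_i,P_j]$ has order at most three and kills $x$. So it is $\sum A_{ij}^kP_k$ for first order operators $A^k_{ij}$. Apply this identity to $x'$ and compare the coefficients of the $x'_a$. One finds that $q_i\,d\varphi_j-q_j\,d\varphi_i$ is a linear function of $\varphi$. The leading Taylor term of $\varphi$ therefore solves the constant coefficient system
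\[ q_i\,d\varphi_j=q_j\,d\varphi_i. \]

A linear solution is determined by $d\varphi_1$, which lies in the kernel of $[q_1^{-1}q_2,\,q_1^{-1}q_3]$. These two matrices have no common eigenvector. Their commutator, which is skew for $q_1$, thus has rank two. So there is at most one linear solution up to scale, and its three components are not all proportional. The derivatives of a quadratic solution would be multiples of this one, which is impossible. Hence $\varphi$, and with it $\Theta$, is determined by at most $3+1$ constants.\sq

Both hypotheses are needed. Section \ref{sec62} gives an infinite dimensional $\mathrm{Def}(x)$ with $\Phi$ reducible. For type one, take $F=F_1(u^1)+F_2(u^2,\ldots,u^n)$. Replacing $u^1$ by any other parameter, and adjusting $F_1$ to keep $\Phi$, gives a deformation.

\subsection{Generality}
Consider the exterior differential system $dg\w df=0$ on the space of pairs of symmetric matrices. Call a tangent vector $(\dot f,\dot g)$ \emph{regular} if $\dot f$ is invertible and $\dot g\dot f$ has a cyclic vector. An integral manifold is regular if its tangent spaces contain regular vectors.

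\begin{theorem}\label{general}
Every nontrivial deformation of an immersion with a smooth cubic of type two is given, near a general point, by \eqref{pencil} on the hypersurface $\det f=0$ in a regular integral manifold of dimension $n+1$. These deformable immersions depend on $(n+1)^2$ arbitrary functions of one variable.
\end{theorem}
\Pf Let $(\dot f,\dot g)$ be regular. Its polar space consists of the vectors $(\dot fz,\ \dot g\dot fz\dot f^{-1})$, where $z$ commutes with $\dot g\dot f$ and hence is a polynomial in it. This space has dimension $n+1$, and is itself an integral element. The regular integral elements of dimension $n+1$ at a point thus form a manifold of dimension $(n+1)(n+2)-(n+1)$. Cartan's test is satisfied with $s_1=(n+1)^2$ and all other characters zero; compare \cite{TW}. By the Cartan--K\"ahler theorem, \cite{BCG}, every regular integral manifold extends uniquely to one of dimension $n+1$.

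For a deformation as in the statement, $(df,dg)=(\beta,\eta)$. By Lemma \ref{nilp}, $\A$ has finitely many two dimensional quotients, and an element generates $\A$ when it is nonscalar in each of them. Since $T$ contains $1$ and generates $\A$, it surjects onto these quotients. So $\eta_a\beta_a=\zeta a^2$ generates $\A$ for general $a$, and $M$ is a regular integral manifold. On its extension, $d(\det f)$ is a nonzero multiple of $\tau$ along $M$. Hence $M$ is the hypersurface $\det f=0$.

Conversely, take an initial point where $\ker f$ is spanned by $(1,\ldots,1)$, and take the integral element $\{(\mathrm{diag}(a_i),\mathrm{diag}(\zeta_ia_i))\}$ with general $\zeta_i$. Then \eqref{fg} holds on $\det f=0$. At the initial point, $\Phi=\sum\zeta_ia_i^3$ and $\Theta=\sum\zeta_i^2a_i^5$ on $\sum a_i=0$. This cubic is smooth of type two, and $\Theta\neq0$. The same then holds for all nearby initial data.\sq

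\section{Smooth projective Legendrian varieties}\label{sec5}
A \emph{quadric fibration} is a projective variety with a morphism onto a curve whose general fiber is a quadric hypersurface in a linear subspace.

\begin{theorem}\label{global}
Let $X\subset\PP^{2n+1}$, $n\geq4$, be a smooth projective Legendrian variety which is not a linear space.

\textnormal{a)} Suppose $X$ is not a quadric fibration. Then any biholomorphism from a connected open subset of $X$ onto a Legendrian submanifold which preserves $\Phi$ up to scale is the restriction of an element of $\mathrm{Sp}(V)$.

\textnormal{b)} If $X$ is a quadric fibration, its germ at a general point has nontrivial deformations depending on an arbitrary function of one variable.
\end{theorem}

Part b) is proved in Section \ref{sec62}. The plan for a) is as follows. We continue the quintic of a local deformation to a multivalued quintic on $X$, and show that it can have poles only along certain negative divisors. We then form from it a section of a negative line bundle, and reach a contradiction.

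Let $L$ be the hyperplane class. We use three known facts.

$\bullet$ $X$ spans $\PP^{2n+1}$, and its dual variety is a hypersurface, \cite[Proposition 17]{LM}. The latter means that $\Phi$ is nondegenerate at a general point.

$\bullet$ At a general point, a vector $v$ with $\Phi_vv=0$ is tangent to a line on $X$, \cite[Theorem 16]{LM}.

$\bullet$ The Gauss map is finite, \cite{Za}. So $a\mapsto\Phi_a$ is injective on the general tangent space of any subvariety.

\subsection{Constant tangent vectors and special divisors}
\begin{lemma}\label{negative}
\textnormal{a)} If fixed vectors $z_1,z_2,z_3\in V$ lie in $\hat T$ along an analytic arc in $X$, then $\Phi(z_1,z_2,z_3)=0$ along the arc.

\textnormal{b)} If a fixed vector $z$ lies in $\hat T$ along an open subset of a prime divisor $D$, then it is tangent to $D$.
\end{lemma}
\Pf a) On the Zariski closure of the arc, the $z_i$ are sections of $TX\otimes L^{-1}$. Since $\Phi$ has values in $L^2$, $\Phi(z_1,z_2,z_3)$ is a section of $L^{-1}$.

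b) Let $z\neq0$. The section $\varpi(z,\cdot)$ of $L$ vanishes along $D$ to a finite order $j\geq2$. Its $j$-th derivative in the direction $z$ is a section of $L^{1-j}|_D$. This section is nonzero if $z$ is transverse to $D$.\sq

\begin{lemma}\label{constant}
Let $Y\subset X$ be a germ of a submanifold, and let $H\subset TY$ have rank at least two and corank at most one. Let $v$ be a section of $TX|_Y$ such that, in special coordinates,
\begin{equation}\label{koenigs}
\Phi_vw=0,\qquad \partial_wv\equiv\lambda w\mod v,\qquad\mbox{for all } w\in H.
\end{equation}
Put $\hat v=x_v-\lambda x$. Let $z$ be the derivative of $\hat v$ in a direction of $TY$ complementary to $H$, or $z=0$ if $H=TY$. If $w\mapsto x_w$ is injective on $H$ modulo $x,\hat v,z$, then $[\hat v]$ is constant along $H$.
\end{lemma}
\Pf We have $d\hat v=\sigma\hat v+\rho x+mz$ for 1-forms $\sigma,\rho,m$ with $m|_H=0$. The exterior derivative gives $\rho\w dx\equiv0$ on $H$, modulo $x,\hat v,z$. Hence $\rho|_H=0$.\sq

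Assume from now on that $X$ is not a quadric fibration.

\begin{lemma}\label{big}
$K_X+(n-1)L$ is nef and big. At a general point there is no $v\neq0$ such that $\Phi_vv=0$ and $\Phi_v$ has rank at most two. In particular $\Phi$ is irreducible there.
\end{lemma}
\Pf By \cite[\S\S7.2, 7.3]{BS}, the class $K_X+(n-1)L$ is nef and big unless $(X,L)$ is a projective space, a quadric, a del Pezzo manifold, a scroll over a curve or a surface, or a quadric fibration. In the first three cases $h^0(L)\leq n+5<2n+2$, \cite{Fu}. On a general fiber $\PP^j$ of a scroll, $\hat T$ is an extension of $\OO(-1)^{n-j}$ by a trivial bundle. Since $V/\hat T=\hat T^*$, we would get $(1-L^2)^{n-j}=1$ on $\PP^j$. This is false, as $2\leq j<n$.

Let $\Phi_vv=0$, and let $\ell$ be the corresponding line. Its normal bundle is $\OO(1)^{n-1-q}\oplus\OO^q$ for some $q$, and $\hat T|_\ell=\OO^{n+1-q}\oplus\OO(-1)^q$. The derivative of the Gauss map along $\ell$ is a section of $S^2\hat T^*(-2)$, that is, a constant form on $\OO(-1)^q$. A line subbundle $\OO(-1)$ in its kernel would span a fixed plane contained in $\hat T$, and so would lie in the trivial summand. The form is therefore nondegenerate, and $q$ is the rank of $\Phi_v$. Bigness gives $0<(K_X+(n-1)L)\cdot\ell=q-2$.

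Finally, if $\Phi$ is the product of a linear form and a quadric, a common zero $v$ of the two factors has $\Phi_vv=0$ and rank at most two.\sq

Call a prime divisor $D\subset X$ \emph{special} if $\Phi$ vanishes identically on $TD$.

\begin{lemma}\label{specialdiv}
A special divisor $D$ is a hypersurface of degree $k_D\geq3$ in a linear $\PP^n$, and $\OO(D)|_D=\OO(2-k_D)$. Distinct special divisors are disjoint.
\end{lemma}
\Pf Let $t$ be a local equation of $D$. For vector fields $a,b$ tangent to $D$, write $\Phi_ab=B(a,b)\,dt$ and $B'(a,b)=dt(\partial_ab)$. If $a\in\ker B$, then $\Phi_a\in\C\,dt^2$. So $B$ has rank at least $n-2\geq2$.

Differentiate $\Phi|_{TD}=0$. The symmetry of $\partial\Phi$ gives $B'(a,b)B(a,a)=B'(a,a)B(a,b)$, so $B'$ is a multiple of $B$. Hence the second derivatives of $x|_D$ are $B(a,b)\,y$ modulo $\hat TD$, for a vector $y$ orthogonal to $\hat TD$. Since $B$ has rank at least two, the symmetry of the third derivatives shows that $\Lambda=\hat TD+\C y$ is constant. So $D$ is a hypersurface of degree $k\geq2$ in the Lagrangian space $\PP(\Lambda)$.

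Away from the finite set where $\hat TX=\Lambda$, the divisor $D$ is smooth, and $\varpi$ pairs $\hat TX/\hat TD=\OO(D)(-1)$ perfectly with $\Lambda/\hat TD=\OO(k-1)$. As $D$ is normal, $\OO(D)|_D=\OO(2-k)$. If $k=2$, both $D$ and $K_X+(n-1)L$ would be trivial on $D$. This contradicts the Hodge index theorem on a surface section.

By the Grothendieck--Lefschetz theorem, $\mathrm{Pic}\,D=\mathbb ZL$. If another special divisor $D'$ met $D$, then $\OO(D')$ would be ample on $D$ and negative on $D'$. This is impossible on $D\cap D'$.\sq

\subsection{Continuation of the quintic}\label{sec52}
Suppose that an open subset of $X$ has a deformation with quintic $\Theta_0\neq0$. By Proposition \ref{algebra}, the type at a general point is one or two.

Special coordinates are rational functions on $X$. So \eqref{adm} and \eqref{E1}, with $R$ eliminated, form a linear first order system for $\Theta$ with rational coefficients. We claim that this system, together with the derivatives of its algebraic consequences, determines all the first derivatives of $\Theta$.

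\step{Type two.} The admissible quintics form a line, and the claim is \eqref{symbol}.

\step{Type one.} If $\Phi_v=l^2\neq0$, then $l(v)\neq0$ by Lemma \ref{big}, and we normalize $l(v)=1$. For two independent such vectors, $l(v')l=\Phi_vv'=l'(v)l'$ gives $l(v')=0$. So there are finitely many, $v_1,\ldots,v_k$ up to scale, and $l_i(v_j)=\delta_{ij}$.

Each $\C v_i$ is a direct factor of the algebra $(T,\circ)$ in the proof of Proposition \ref{algebra} a), and every character is proportional to some $l_i$. The associative quotient in that proof is thus a product of some of these factors. Hence
\begin{equation}\label{typeone}
\Theta=\sum s_i\,l_i^5,\qquad Q=0,\qquad S=\sum s_i\,l_i\;v_i\otimes v_i.
\end{equation}
Complete $v_i,l_i$ to dual frames, and put $s_j=0$ for $j>k$. The off-diagonal components of \eqref{E1} are
\begin{equation}\label{offdiag}
s_i\,l_i\w l_j(dv_i)+s_j\,l_j\w l_i(dv_j)=l_i\w l_jR+l_j\w l_iR,\qquad i\neq j.
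\end{equation}
They determine $R$ modulo scalars linearly in $s=(s_i)$, and they confine $s$ to a subbundle $\mathcal G$. The diagonal components express $ds_i\w l_i$ linearly in $s$. As the $l_i$ are independent, the claim follows unless $\mathcal G$ contains a coordinate vector.

Suppose $(1,0,\ldots,0)\in\mathcal G$. Since $n\geq4$, the equations \eqref{offdiag} with $i,j>1$ show that $l_jR=0$ for $j>1$, after a scalar is subtracted from $R$. The remaining ones give $l_1R=c\,l_1$ and $l_j(dv_1)\equiv-c\,l_j$ mod $l_1$. This is \eqref{koenigs} for $v_1$ and $H=\ker l_1$, and here $z\notin\hat T$. By Lemma \ref{constant}, $[\hat v_1]$ is constant along $H$. But $\Phi(v_1,v_1,v_1)=1$, contrary to Lemma \ref{negative}. This proves the claim.

\smallskip
Write $\Theta_0=\sum_{j=1}^mh_j\Theta_j$, with rational quintics $\Theta_j$ and with $m$ minimal. Then the $\Theta_j$, and also the $h_j$, are linearly independent over $\C(X)$. By the claim, $dh_j=\sum\gamma_{jk}h_k$ for rational 1-forms $\gamma_{jk}$.

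The independence of the $h_j$ has two consequences. First, this connection is integrable. Second, any solution gives a quintic satisfying every linear differential equation over $\C(X)$ that $\Theta_0$ satisfies. We call these quintics \emph{flat}. They satisfy \eqref{adm} and \eqref{E1} in every system of special coordinates.

\subsection{Behavior along a divisor}
The cubic may degenerate along a divisor, and may even fail to be concise there. We therefore measure a quintic by the pair $(S,Q)$.

\begin{proposition}\label{boundary}
Let $D=\{t=0\}$ be a prime divisor which is not special. Near a general point of $D$ the connection is regular singular. In a suitable gauge, the pair $(S,Q)$ of each flat quintic is bounded in sectors by a power of $|\log t|$.
\end{proposition}

The proof is given in four steps, after some preparation. Choose coordinates $(t,y)$, and put $\nu=\partial_t$. Let $\RR=\OO_D[[s]]$, where $s$ is a root of $t$. We shrink $D$ freely. We write $O(\varepsilon)$ for a quantity with coefficients in $\varepsilon\RR$, and $o(\varepsilon)$ for $O(s\varepsilon)$. The words `on $D$' mean modulo $s$.

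We use the formal structure of an integrable connection at a general point of a polar divisor, \cite{Ma}, \cite{An}. Either the connection is regular, and its flat sections are spanned by rows $\tilde\Theta\,t^A$, with $\tilde\Theta$ meromorphic and $A$ a constant matrix with a single eigenvalue. Or it has a formal flat section $\tilde\Theta\,t^a\exp(P)$, where $\tilde\Theta$ and $P$ are Laurent series in $s$, and $P$ has a pole.

Multiplying by a power of $s$, we arrange that the pair $(S,Q)$ of $\tilde\Theta$ is $O(1)$, and is nonzero on $D$ modulo gauge. If the proposition fails, one of the following cases occurs.

\step{Regular case.} Here $s=t$, and some $A$ is invertible. Put $\gamma=A/t$, $\varepsilon=t$, and $\theta=dt$. The quantities linear in $\tilde\Theta$ are rows, on which $\gamma$ acts.

\step{Irregular case.} Write $dP+a\,dt/t=\gamma\,\theta$ with $\theta(\nu)=1$. Then $\theta=dt+O(t)$. Put $\varepsilon=1/\gamma=o(t)$.

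\smallskip
In both cases $H=\ker\theta$ is integrable, and equals $TD$ on $D$. Below $w,w'$ denote sections of $H$ over $\RR$. The derivation $\partial_w$ preserves orders in $s$. Equation \eqref{E1} becomes
\begin{equation}\label{twisted}
(\gamma\,\theta\w S+dS)(a,b)=b\cdot Ra-a\cdot Rb.
\end{equation}

\step{Step 1.} In a suitable gauge, $S_w=O(\varepsilon)$.

Choose the gauge so that $S|_H$ has the highest possible order, say that of $\sigma$. By \eqref{twisted} on $H$, we may assume $R|_H=O(\sigma)$. Then
\[ (\gamma+\partial_\nu)S_w=\partial_wS_\nu+S_{[\nu,w]}+w\cdot R\nu+O(\sigma). \]
So the left hand side is $O(1)$ modulo gauge. In the irregular case its leading term is $\gamma S_w$, and we get $\sigma=O(\varepsilon)$. In the regular case $\sigma$ cannot be a unit, because $A$ is invertible. So again $\sigma=O(\varepsilon)$. It follows that $R\nu=O(1)$.

For $Z=O(\varepsilon)$, let $Z^\flat$ be the value of $(\gamma+\partial_\nu)Z$ on $D$. This operation is $\RR$-linear. We have shown that, for some scalar $c_w$ and vector $p$,
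\begin{equation}\label{flatS}
S_w^\flat=\partial_wS_\nu+c_wS_\nu+w\cdot p\qquad\mbox{on } D.
\end{equation}

\step{Step 2.} The leading term.

Apply Lemma \ref{char} modulo $\varepsilon$. It gives $Q=O(\varepsilon)$ and $S_\nu\Phi_w=O(\varepsilon)$. So $S_\nu$ is nonzero on $D$, and its image lies in
\[ \mathcal K=\{\,v\ :\ \Phi_v\in\C\,dt^2\,\}. \]
This space is a line. Otherwise it would contain $v_0\neq0$ with $\Phi_{v_0}=0$, and also $0\neq v_1\in TD$. By the finiteness of the Gauss map, $dt(v_0)\neq0$ and $\Phi_{v_1}\ne0$. Then $\Phi(v_1,v_0,v_0)\neq0$, which is absurd.

The covectors $\Phi_wc$ thus span a hyperplane on $D$. Hence there are $v$ and $\kappa$, both nonzero on $D$, such that
\begin{equation}\label{leading}
S_\nu=\kappa\,v\otimes v+O(\varepsilon),\qquad \Phi_vw=O(\varepsilon).
\end{equation}
From now on $\mu$ denotes a covector with $\mu(v)=0$. By \eqref{flatS}, for any covector $\alpha$,
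\begin{equation}\label{flatS2}
S_w^\flat(\alpha,\mu)=\kappa\,\alpha(v)\,\mu(\partial_wv)+(w\cdot p)(\alpha,\mu).
\end{equation}

\step{Step 3.} $v$ is not transverse to $D$.

Suppose it is. We first show that $v$ can be chosen so that, in addition,
\begin{equation}\label{delta}
\Phi_v=\delta\,(dt^2+O(t)),\qquad 0\neq\delta\in\RR.
\end{equation}
Let $v_0$ be a holomorphic vector field spanning $\mathcal K$ on $D$, with $\Phi_{v_0}=t^kB$ and $k$ maximal. Such a $k$ exists because $\Phi$ is generically concise. If $k=0$, then $v_0$ satisfies \eqref{delta}. If $k>0$, the symmetry of $\partial\Phi$ gives, for $b\in\ker dt$,
\[ k\,t^{k-1}dt(v_0)\,Bb=\Phi_b(\partial_{v_0}v_0)+O(t^k). \]
On $D$, the map $a\mapsto\Phi(a,H,\cdot)$ is injective on $H$. It follows that there is a vector $p'$ with $Bb=\Phi_{p'}b$ on $D$ for all such $b$. Replace $v_0$ by $v_0-t^kp'$. By the maximality of $k$, it now satisfies \eqref{delta}.

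Normalize $\theta(v)=\theta(v_0)=1$. The same injectivity shows that $v-v_0$ is $O(\varepsilon)$ or $O(t\delta)$. In the first case replace $v$ by $v_0$. In either case both \eqref{leading} and \eqref{delta} hold.

Now take $(a,b,c)=(w,v,v)$ in \eqref{E0}, and pair with $\mu$. Since $S_v\mu=O(\varepsilon)$ and $\Phi_vw=O(t\delta)$, division by $\delta$ gives
\[ S_w(dt,\mu)=-\delta^{-1}Q(v,v)\,\mu(w)+O(t\varepsilon). \]
Apply $\flat$ and use \eqref{flatS2}. One gets $\partial_wv\equiv\lambda w$ mod $v$ on $D$. By Lemma \ref{constant}, $[\hat v]$ is constant on $D$. This contradicts Lemma \ref{negative} b).

\step{Step 4.} $v$ is not tangent to $D$.

Suppose it is. On $D$ we have $\Phi_v=\delta\,dt^2$ with $\delta\neq0$. Put $m(w)=dt(\partial_wv)$. Differentiating $\Phi_vw=0$ along $D$ gives
\begin{equation}\label{codazzi}
\Phi_w(\partial_{w'}v)=\Phi_{w'}(\partial_wv).
\end{equation}

If $m=0$, then $\partial_vx_w=x_{\partial_vw}$ lies in $\hat TD$. So $\hat TD$ is constant along the integral curves of $v$, and $D$ is special by Lemma \ref{negative} a). Hence $m\neq0$.

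Pair \eqref{E0} with $\mu$. Every term is $O(\varepsilon)$, so we can apply $\flat$. Gauge terms satisfy \eqref{E0} identically. We may therefore drop $p$ from \eqref{flatS2}, on replacing $Q^\flat$ and $S_\nu(\cdot,\mu)^\flat$ by suitable $Q'$ and $S'(\cdot,\mu)$. For $a,b\in H$ the equation reads $Q'(w',c)\mu(w)=Q'(w,c)\mu(w')$. As $\dim H\geq3$, we get $Q'(H,T)=0$. For $(a,b)=(\nu,w)$ it then reads
\[ S'(\Phi_wc,\mu)=dt(c)\;\mu\big(\kappa\delta\,\partial_wv+Q'(\nu,\nu)\,w\big). \]
Apply this to both sides of \eqref{codazzi}. We find that $\partial_wv\equiv\lambda w$ mod $v$ holds for the vectors $m(w')w-m(w)w'$. These span $H_0=\ker m\subset TD$.

If $v\in H_0$, then $\partial_vv\in\C v$, and \eqref{codazzi} with $w'=v$ gives $m=0$. So $m(v)\neq0$. The vector $z=\partial_v\hat v$ then lies in $\hat TX$ and is transverse to $D$. By Lemma \ref{constant} for $H_0$, the map $[\hat v]$ has rank one on $D$. The tangent line $\langle\hat v,z\rangle$ of its image is constant along its fibers. But $\Phi(\hat v,z,z)=\delta\,m(v)^2\neq0$, contrary to Lemma \ref{negative} a). This completes the proof of Proposition \ref{boundary}.\sq

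\subsection{Proof of Theorem \ref{global} a)}
We attach certain numbers $\varrho$ to an admissible quintic at a general point.

In type two, Lemmas \ref{nilp} and \ref{big} show that $\A$ has factors $\C$. Such a factor, with idempotent $\xi$ and character $\chi$, contributes $\Phi_\chi=\tau(\xi)\chi(\zeta)\chi^3$ to $\Phi$ and $\Theta_\chi=\tau(\xi)\chi(\zeta)^2\chi^5$ to $\Theta$. These summands are intrinsic, since they are defined by a spectral projector of the $\eta_a\beta_b$. In type one we take the summands $\Phi_\chi=l_i^3$ and $\Theta_\chi=s_il_i^5$, see \eqref{typeone}. In both cases put
\[ \varrho=\Theta_\chi^3/\Phi_\chi^5. \]
It is homogeneous of degree three in $\Theta$. Since $\Phi$ and $\Theta$ have values in $L^2$, it has values in $L^{-4}$.

\begin{lemma}\label{bound}
As long as $\Phi$ stays in a compact set of nonzero cubics, $|\varrho|\leq C\,|(S,Q)|^3$ in any gauge.
\end{lemma}
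\Pf Assume $\varrho\neq0$. We claim that there are $\xi\in N$, $\chi\in N^*$, $b\in T^*$, and $c\in\C$ with
\[ \beta_a\xi=b(a)\chi,\qquad \eta_a\chi=c\,b(a)\xi,\qquad \varrho=c\,\chi(\xi)^2/\chi(e)^4. \]
In type two take the idempotent and the character; then $c=\chi(\zeta)/\tau(\xi)^2$. In type one use the splitting $Q=0$. Take $\xi=l_i$, and let $\chi$ be $v_i$ on $T^*$ and $1/s_i$ on $e$; then $c=1/s_i$. The formula for $\varrho$ is unaffected by rescaling $\xi$ and $\chi$.

Now use the splitting of $N$ given by the gauge in the statement. By homogeneity assume $|(S,Q)|=1$, and normalize $|\xi|=|\chi|=1$. By Lemma \ref{eta}, $b$ and $cb$ are bounded. The class of $\xi$ in $T^*$ is $\chi(e)\,b$, and it is bounded away from zero. Otherwise $e$ would be a joint eigenvector of the $\eta_a\beta_{a'}$ in a limit, which forces $\Phi=0$. So $b$ and $\chi(e)$ are bounded away from zero, and $\varrho$ is bounded.\sq

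Take a basis of the flat quintics. In type two it has one element, and we let $\Delta$ be the product of its numbers $\varrho$. In type one, let $\Delta$ be the product of the sixth powers of the nonzero maximal minors of the matrix of the $s_i$.

In both cases $\Delta$ is a nonzero multivalued section of $L^{-d}$, for some $d>0$. It is the product of a rational section and a power of the determinant $W$ of a fundamental solution of the connection. The form $dW/W$ is rational and closed, so its residue divisor is zero in $H^2(X,\C)$. Therefore
\begin{equation}\label{residue}
-d\,L=\sum_D\nu_D\,D\qquad\mbox{in } H^2(X,\mathbb R),
\end{equation}
where the sum is finite and $\nu_D$ is the real part of the residue of $d\Delta/\Delta$ along $D$. If $D$ is not special, $\Delta$ has at most logarithmic growth along it, by Proposition \ref{boundary} and Lemma \ref{bound}. Hence $\nu_D\geq0$.

Let $E=L+\sum D/(k_D-2)$, summed over the special divisors in \eqref{residue}. By Lemma \ref{specialdiv}, $E$ is numerically trivial on each of them. It satisfies $E\cdot L^{n-2}\cdot D>0$ for every other prime divisor, and $E\cdot L^{n-1}>0$. Intersect \eqref{residue} with $E\cdot L^{n-2}$. The left hand side is negative and the right hand side is not.

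This contradiction shows that $\Theta_0=0$. Lemma \ref{quintic} and analytic continuation complete the proof.\sq

\section{Examples}\label{sec6}
The examples below show that the preceding theorems are sharp.

\subsection{Sturm--Liouville family}
Let $B$ be a symmetric $(n+1)\times(n+1)$ matrix. Take
\[ f=\mathrm{diag}(t_i)-B,\qquad g=\mathrm{diag}(g_i(t_i)),\qquad t_i=(Br)_i/r_i. \]
Then \eqref{fg} holds for arbitrary functions $g_i$. Let $\gamma_i$ be $\C^2$-valued solutions of $\gamma_i''=s\,g_i'\,\gamma_i$ with Wronskian $1/s$. The family \eqref{pencil} becomes
\[ x^s=\big(r_0\gamma_0(t_0),\ldots,r_n\gamma_n(t_n)\big),\qquad \Phi=\sum g_i'(t_i)\,r_i^2\,dt_i^3. \]
For general data, $\Phi$ is smooth of type two and $\Theta\neq0$, as in the proof of Theorem \ref{general}. So Theorem \ref{fubini} fails for type two in every dimension, and the first bound in Theorem \ref{count} is attained.

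\subsection{Quadric fibrations}\label{sec62}
We prove Theorem \ref{global} b). A general fiber is a smooth quadric $\{q=0\}$ in a space $\PP(\Lambda_t)$. Every null vector of $q$ is an eigenvector of the skew endomorphism $q^{-1}\varpi|_{\Lambda_t}$. This endomorphism is therefore a scalar, hence zero, and $\Lambda_t$ is Lagrangian.

Let $U(t):\C^{n+1}\to\Lambda_t$ be a frame. The symmetric form $\varpi(U'a,Ub)$ is nonzero for general $t$, and it vanishes on the quadric. So we may normalize it to $a^tb$. After a rotation depending on $t$, we also have $\varpi(U'a,U'b)=0$. Then $U''=UB(t)$ with $B$ symmetric, and
\[ x=U(t)\,a,\qquad a^ta=0,\qquad \Phi=3\,dt\;da^tda-(a^tBa)\,dt^3. \]
Replacing $B$ by $B+k(t)\,\mathrm{Id}$ leaves $\Phi$ unchanged. A congruence would carry one frame $U$ to the other, so different functions $k$ give noncongruent deformations.\sq

\subsection{Threefolds and Kummer surfaces}\label{sec63}
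\begin{proposition}\label{commuting}
Let $P_1,P_2,P_3$ be commuting, formally self-adjoint, second order operators on the half-densities of a threefold, whose symbols have no common zero. Then locally, for each $c\in\C^3$, the solutions of $P_j\psi=c_j\psi$ define a Legendrian immersion in $\PP^7$. Its cubic is the one annihilated by the three symbols. These immersions are mutually noncongruent deformations of one another.
\end{proposition}
\Pf Absorb $c_j$ into $P_j$. Let $\mathcal D$ be the sheaf of differential operators and $\mathcal M=\mathcal D/\sum\mathcal DP_j$. The symbols form a regular sequence. So the Koszul complex of the $P_j$ is a filtered free resolution of $\mathcal M$, and $\mathcal M$ is a flat bundle with graded ranks $1,3,3,1$.

By self-adjointness, the Koszul complex identifies $\mathcal Ext^3_{\mathcal D}(\mathcal M,\mathcal D)$ with $\mathcal M$. The Spencer resolution identifies it with the dual flat bundle $\mathcal M^*$, \cite[\S2.6]{HTT}. The two resolutions are filtered homotopy equivalent, so the lowest steps of the induced filtrations agree. These are the line spanned by $1$ and the annihilator of the operators of order at most two.

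We obtain a flat pairing $b$ on $\mathcal M$ with $b(1,\partial^\alpha)=0$ for $|\alpha|\leq2$. In order three, $b(1,\partial^\alpha)$ is a nonzero cubic annihilated by the symbols, and it is concise because they form a complete intersection. We have $b(\partial^\alpha,\partial^\beta)=(-1)^{|\alpha|}b(1,\partial^{\alpha+\beta})$ through order three. So the skew part of $b$ is a flat symplectic form, for which the section $1$ is a Legendrian immersion with this cubic.

A congruence between two of these immersions gives a function $h$ with $h^{-1}(P_j-c_j')h=P_j-c_j$, since the difference is a first order operator killing $x$. Comparing the first order terms gives $dh=0$, and then $c=c'$.\sq

\subsubsection{Four parameters}
Let $P_1=\partial_1^2-\mu\,\partial_2\partial_3-c_0u^1$, and define $P_2,P_3$ by cyclic permutation. These operators commute and are self-adjoint. For general $\mu$ the symbols have no common zero, and the cubic
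\[ \mu\sum(du^i)^3+6\,du^1du^2du^3 \]
is smooth. The last part of the proof above applies to $c_0$ as well. The constants $c_0,\ldots,c_3$ thus give four parameters, and the second bound in Theorem \ref{count} is attained.

\subsubsection{Kummer surfaces}
Consider the curve of genus two $y^2=\prod_{i=1}^6(z-\lambda_i)$. Its moduli space of semistable rank two bundles with trivial determinant is $\PP^3$, and the strictly semistable bundles form the Kummer quartic. Let $X_{ij}$ be the standard generators of $\mathfrak{so}_6=\mathfrak{sl}_4$, acting on the half-densities of $\PP^3$. The operators
\[ P_i=\sum_{j\neq i}\frac{X_{ij}^2}{\lambda_i-\lambda_j} \]
are self-adjoint. They commute because $[X_{ij},X_{ik}^2+X_{jk}^2]=0$, compare \cite{GJ}. Their symbols span the three dimensional space of Hitchin Hamiltonians, \cite{GP}, \cite{GT}.

This net of conics has no base point off the Kummer quartic and its sixteen tropes, and its projective equivalence class varies continuously, \cite[\S3.2]{Hi}. There are only finitely many classes of singular plane cubics. So the associated cubic is smooth of type two at a general point.

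Apply Proposition \ref{commuting} to three of the $P_i$ with independent symbols. The universal cover of the complement of the quartic and its tropes is thereby immersed in $\PP^7$ as a Legendrian threefold, with a three parameter family of deformations. The underlying rank eight local systems are Hecke eigensheaves, for which see \cite{DPS}. We propose these threefolds as a counterpart of the deformable Kummer surfaces that motivated \cite{Wa}.

\begin{thebibliography}{BDPP}

\bibitem[An]{An} Y. Andr\'e, \emph{Structure des connexions m\'eromorphes formelles de plusieurs variables et semi-continuit\'e de l'irr\'egularit\'e}, Invent. Math. 170 (2007).

\bibitem[BS]{BS} M. Beltrametti, A. Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.

\bibitem[Br]{Br} R. Bryant, \emph{Conformal and minimal immersions of compact surfaces into the 4-sphere}, J. Differential Geom. 17 (1982).

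\bibitem[BCG]{BCG} R. Bryant, S. S. Chern, R. Gardner, H. Goldschmidt, P. Griffiths, \emph{Exterior differential systems}, Springer, 1991.

\bibitem[BG]{BG} R. Bryant, P. Griffiths, \emph{Some observations on the infinitesimal period relations for regular threefolds with trivial canonical bundle}, Arithmetic and Geometry II, Birkh\"auser, 1983.

\bibitem[Bu]{Bu} J. Buczy\'nski, \emph{Algebraic Legendrian varieties}, arXiv:0805.3848.

\bibitem[BDPP]{BDPP} F. Burstall, N. Donaldson, F. Pedit, U. Pinkall, \emph{Isothermic submanifolds of symmetric $R$-spaces}, J. Reine Angew. Math. 660 (2011).

\bibitem[Ca]{Ca} E. Cartan, \emph{Sur la d\'eformation projective des surfaces}, Ann. Sci. \'Ecole Norm. Sup. 37 (1920).

\bibitem[DPS]{DPS} R. Donagi, T. Pantev, C. Simpson, \emph{Twistor Hecke eigensheaves in genus 2}, arXiv:2403.17045.

\bibitem[FP]{FP} D. Ferus, F. Pedit, \emph{Curved flats in symmetric spaces}, Manuscripta Math. 91 (1996).

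\bibitem[Fu]{Fu} T. Fujita, \emph{Classification theories of polarized varieties}, Cambridge Univ. Press, 1990.

\bibitem[GT]{GT} K. Gaw\c{e}dzki, P. Tran-Ngoc-Bich, \emph{Self-duality of the $SL_2$ Hitchin integrable system at genus 2}, Comm. Math. Phys. 196 (1998).

\bibitem[GJ]{GJ} B. van Geemen, A. J. de Jong, \emph{On Hitchin's connection}, J. Amer. Math. Soc. 11 (1998).

\bibitem[GP]{GP} B. van Geemen, E. Previato, \emph{On the Hitchin system}, Duke Math. J. 85 (1996).

\bibitem[Hi]{Hi} N. Hitchin, \emph{Multiplicity algebras for rank 2 bundles on curves of small genus}, arXiv:2203.03424.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Hw]{Hw} J.-M. Hwang, \emph{Characterizing subadjoint varieties among Legendrian varieties}, 2026.

\bibitem[HY]{HY} J.-M. Hwang, K. Yamaguchi, \emph{Characterization of Hermitian symmetric spaces by fundamental forms}, Duke Math. J. 120 (2003).

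\bibitem[JM]{JM} G. Jensen, E. Musso, \emph{Rigidity of hypersurfaces in complex projective space}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).

\bibitem[LM]{LM} J. M. Landsberg, L. Manivel, \emph{Legendrian varieties}, Asian J. Math. 11 (2007); arXiv:math/0407279.

\bibitem[Ma]{Ma} B. Malgrange, \emph{Connexions m\'eromorphes II. Le r\'eseau canonique}, Invent. Math. 124 (1996).

\bibitem[Pe]{Pe} M. Pember, \emph{$G$-deformations of maps into projective space}, arXiv:1712.06945.

\bibitem[Sz]{Sz} R. Szafarczyk, \emph{New elementary components of the Gorenstein locus of the Hilbert scheme of points}, arXiv:2206.03732.

\bibitem[TW]{TW} C.-L. Terng, E. Wang, \emph{Curved flats, exterior differential systems, and conservation laws}, arXiv:math/0406422.

\bibitem[Wa]{Wa} J. S. Wang, \emph{Projectively deformable Legendrian surfaces}, arXiv:1107.4158.

\bibitem[Za]{Za} F. Zak, \emph{Tangents and secants of algebraic varieties}, Amer. Math. Soc., 1993.

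\end{thebibliography}

\end{document}
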